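\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\Run}{\textnormal{\textsc{Run}}}
\newcommand{\Reserve}{\textnormal{\textsc{Reserve}}}
\newcommand{\group}[1]{\langle #1\rangle}
\newcommand{\din}[1]{\rho^{\mathrm{in}}_{#1}}
\newcommand{\dout}[1]{\rho^{\mathrm{out}}_{#1}}
\newcommand{\dmax}{\rho_{\max}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_2}
\newcommand{\BfPara}[1]{\smallskip\noindent\textbf{#1.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\definecolor{light-gray}{gray}{0.925}
\newmdtheoremenv[linewidth=0pt,backgroundcolor=light-gray]{result}{Theorem}

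\title{A Simpler Proof for Scheduling under\\ Non-Uniform Job and Machine Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider $n$ unit jobs with precedence constraints on related multiprocessor machines. Every job and every machine has its own in-delay and out-delay, and jobs may be duplicated. The main theorem of Rajaraman, Stalfa, and Yang gives a polynomial time algorithm with makespan $O(\log^{15} n)(\opt+\dmax)$, where $\dmax$ is the largest total delay of a job or machine. We give a short, self-contained proof of this theorem, with the factor improved to $O(\log^{11} n)$.

After rounding a small linear program, we stretch time so that each connected set of jobs in a time window lies below one nearby job. A single recursion, which halves the window, then handles all delays, speeds, and sizes together. The proof needs neither a scheduler for uniform delays nor the earlier reduction from job out-delays to in-delays. An example shows that this reduction can lose a polynomial factor, so the proof also closes a gap in the original argument.
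\end{abstract}

\section{Introduction}
When dependent jobs are spread over a network, a result produced on one machine takes time to reach another. A scheduler can wait for the result or compute it again where it is needed. The choice is harder when the machines differ in speed, number of processors, and latency, and the jobs differ in how much data they read and write.

Rajaraman, Stalfa, and Yang~\cite{RSY} introduced a model with all of these features, in which the delay of a message is a sum of four terms, one for each job and machine involved. Their main result is an asymptotic polylogarithmic approximation for makespan. This paper gives a simpler proof of that result. References to numbered items of~\cite{RSY} are to the arXiv version.

\subsection{Overview of our results}

\begin{definition}[\textbf{Job and machine delays on related multiprocessors}~\cite{RSY}]
The input is a set of $n\ge2$ unit jobs with a strict partial order $\prec$, and a set of machines. Machine $i$ has $m_i$ processors, each of which runs a job in time $1/s_i$. Every job or machine $x$ has delays $\din x,\dout x\ge0$, and $\dmax=\max_x(\din x+\dout x)$. A schedule runs one or more copies of each job. A copy of $v$ may start on $i$ at time $c$ if every $u\prec v$ completes on $i$ by time $c$, or on some machine $j$ by time $c-(\dout j+\dout u+\din i+\din v)$. The least makespan of a schedule is $\opt$.
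\end{definition}

\begin{result}\label{thm:main}
A deterministic polynomial time algorithm computes a schedule with makespan $O(\log^{11}n)(\opt+\dmax)$. If all machines have the same speed $s_i$ and the same size $m_i$, the factor is $O(\log^7 n)$.
\end{result}

The first statement implies Theorem~2 of~\cite{RSY}, whose factor is $O(\log^{15}n)$. The second implies their Theorem~1, whose factor is $O(\log^9 n)$. The only outside facts we use are that linear programs can be solved in polynomial time, and that a network with integer capacities has an integral maximum flow, computable in polynomial time.

\subsection{Overview of our techniques}
The proof in~\cite{RSY} first removes out-delays, using two transformations that expand a schedule phase by phase. It then rounds a linear program that contains an auxiliary schedule for each job and machine group. Finally, it cuts the solution into phases and passes each phase to a separately analyzed extension of the Lep\`ere--Rapine algorithm~\cite{LR02}, which in turn calls list scheduling. We keep a smaller version of the linear program. One lemma about partial orders and one recursion replace the rest.

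\BfPara{The linear program (Sections~\ref{sec:groups}--\ref{sec:round})}
The rounded solution gives each job $v$ a machine group, a time, and a set $Z(v)$ of jobs that its machine must run locally. For every $D$, the part of $Z(v)$ within time $D$ of $v$ can be rerun on one machine in time $O(D)$.

\BfPara{Stretching time (Sections~\ref{sec:stretch} and~\ref{sec:rank})}
A machine serves many jobs, and the union of their sets $Z(v)$ may be large. We stretch time by a polylogarithmic factor so that a connected set of jobs in a window of length $D$ has a common upper bound close by. Everything that a group must rerun for this set then lies in a \emph{single} $Z(v)$.

\BfPara{Computing the schedule (Section~\ref{sec:schedule})}
To schedule a window, we divide the machines among its connected components in proportion to their work. Each component runs its first half recursively, waits for time $D$, reruns on all of its machines the jobs whose results may still be in transit, and runs its second half recursively.

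\subsection{Related work}

\BfPara{Scheduling with duplication}
Rerunning the recent predecessors of a job goes back to Papadimitriou and Yannakakis~\cite{PY}. For a uniform delay, Lep\`ere and Rapine~\cite{LR02} treat identical machines, and Maiti, Rajaraman, Stalfa, Svitkina, and Vijayaraghavan~\cite{MRSSV} treat related machines. Assigning jobs to groups of similar machines through a linear program is due to Chudak and Shmoys~\cite{CS}. Our program is adapted from those of~\cite{MRSSV,RSY}. From~\cite{RSY} we also take the time shift that removes \emph{machine} out-delays, the charging of duplicates to the load of a group, and the rule that sends a job to the group holding its largest fraction.

\BfPara{Ranking and allocation}
Lemma~\ref{lem:rank} is close in spirit to the removal of duplicates in~\cite{MRSSV}, and to Cohen's use of random representatives for reachability sets~\cite{Cohen}. Its hitting set is built by Raghavan's method of pessimistic estimators~\cite{Raghavan}. Dividing machines in proportion to work is the proportional mapping of Pothen and Sun~\cite{PS}; see~\cite{MSSV} for its use on task graphs.

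\BfPara{Pairwise delays}
Without duplication, delays that depend arbitrarily on two jobs~\cite{DKRSTZ}, or on a job and a machine~\cite{RSY}, are at least as hard to handle as unique-machine precedence scheduling. Guruswami, Ren, and Tang~\cite{GRT} recently proved that problem NP-hard to approximate within any constant, even for unit jobs.

\subsection{Discussion and open problems}
There is a reason to treat job out-delays directly. Claim~6.1.3 of~\cite{RSY} asserts that moving each job's out-delay into its in-delay raises the optimum to at most $(\log\dmax)^2\opt+8\dmax\log\dmax$. Take $q$ machines of unit speed and size, and jobs
\[
E_1\prec e_1\prec E_2\prec e_2\prec\dots\prec E_q\prec e_q,
\]
where each $E_j$ is an antichain of $q$ jobs, each $e_j$ has out-delay $q$, and all other delays are zero. Spreading $E_j$ over the machines and running $e_j$ on all of them takes total time $2q$. After the move, $e_j$ has in-delay $q$, so its machine must either run all of $E_j$ or wait for time $q$ after a job of $E_j$. The first copy of $e_j$ then completes at least $q$ later than that of $e_{j-1}$, and the optimum is at least $q^2$. Thus the claim fails for large $q$. Theorem~\ref{thm:main} shows that the main theorem of~\cite{RSY} nevertheless holds as stated.

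We do not revisit the no-duplication and hardness results of~\cite{RSY}, or their sharper bounds for special cases, such as $O(\log^5n)$ for machine delays alone. We have not optimized our exponent. It would be interesting to know whether the linear program can be avoided altogether.

\section{Job and Machine Delays on Related Multiprocessors}

Choose the unit of time so that the fastest speed is $1$. Running all jobs on the fastest machine takes time at most $n$, so $1\le\opt\le n$ and we may assume $\dmax\le n$. No machine needs to run a job twice, so we may also assume $m_i\le n$.

Fix a power of two $T\ge\max\{1,\dmax\}$ and discard the machines with $1/s_i>T$. The algorithm uses the least $T$ for which the program of Section~\ref{sec:lp} is feasible. Lemma~\ref{lem:feasible} will give $T\le2(\opt+\dmax)\le4n$. Logarithms are to base two. A \emph{scale} is one of the $L=1+\log T$ numbers $1,2,4,\dots,T$.

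\subsection{Grouping the machines}\label{sec:groups}
Let $\rd{x}$ be the largest power of two not exceeding $\max\{1,x\}$. Put machines in the same group $\group k$ if they agree on
\[
p_k=\rd{1/s_i},\qquad \mu_k=\rd{m_i},\qquad \rho_k=\max\{p_k,\rd{\din i+\dout i}\}.
\]
The number $K$ of groups is $O(\log^3n)$, and is $O(\log n)$ if speeds and sizes are uniform. For jobs, put
\[
a_v=\rd{\din v},\qquad b_u=\rd{\dout u},\qquad \delta_k(u,v)=\max\{\rho_k,b_u,a_v\}.
\]
These three numbers are scales, as is $p_k$. In a \emph{normalized schedule}, a copy on $i\in\group k$ occupies a processor for time $p_k$. A copy of $v$ may complete there at time $c$ if every $u\prec v$ completes on $i$ by $c-p_k$, or on any machine by $c-\delta_k(u,v)$.

\begin{lemma}\label{lem:normal}
A schedule of makespan $M$ yields a normalized schedule of makespan at most $M+\dmax$. A normalized schedule of makespan $M$ yields a schedule of makespan at most $8M+\dmax$.
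\end{lemma}
\begin{proof}
Set the clock of each machine $i$ ahead by $\dout i$. In these clocks, a copy of $v$ on $i\in\group k$ can use a remote copy of $u$ exactly when it completes at least
\[
g=1/s_i+(\din i+\dout i)+\dout u+\din v
\]
later than that copy. We have $\delta_k(u,v)\le g\le8\delta_k(u,v)$ and $p_k\le1/s_i\le2p_k$. So mapping each completion time $c$ on $i$ to $c+\dout i$ proves the first statement, and mapping it to $8c+\dmax-\dout i$ proves the second.
\end{proof}

From now on all schedules are normalized.

\subsection{The linear program}\label{sec:lp}
A \emph{$(k,D)$-chain} is a sequence $u_0\prec\dots\prec u_\ell$ with $\delta_k(u_{j-1},u_j)\ge D$ for all $j$. It is \emph{long} if $\ell\ge D/p_k$. A longest path computation decides whether a long $(k,D)$-chain leads from one given job to another.

The variables are $C_v\in[0,T]$ and, for $u\preceq v$, $z_{u,v,k}\ge0$. We write $x_{v,k}$ for $z_{v,v,k}$. The intended value of $C_v$ is the first completion time of $v$. The variable $z_{u,v,k}$ indicates that $v$ first completes on a machine of $\group k$, and that this machine has run $u$ by then. The constraints are imposed for all $v$, all $k$, and all scales $D\ge p_k$.
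\begin{align}
&\textstyle\sum_{k'} x_{v,k'}=1 \label{lp:assign}\\
&C_v-C_w\ge\delta_k(w,u)\,(z_{u,v,k}-z_{w,v,k})\qquad\text{if } w\prec u\preceq v \label{lp:delay}\\
&C_v-C_w\ge D\,z_{u,v,k}\qquad\text{if $u\preceq v$ and a long $(k,D)$-chain leads from $w$ to $u$} \label{lp:chain}\\
&\textstyle\sum_{u\preceq v}\max\{0,\ z_{u,v,k}-(C_v-C_u)/D\}\le 2\mu_k(D/p_k)\,x_{v,k} \label{lp:size}\\
&\textstyle\sum_u\max_{v'\succeq u}z_{u,v',k}\le2\mu_k(T/p_k)\,|\group k| \label{lp:load}
\end{align}
Replacing each maximum by a variable that bounds its arguments gives a linear program of polynomial size.

\begin{lemma}\label{lem:feasible}
The program is feasible if $T\ge\opt+\dmax$.
\end{lemma}
\begin{proof}
An optimal schedule uses no discarded machine, so Lemma~\ref{lem:normal} gives a normalized schedule of makespan at most $T$. For each $v$, choose a machine $i(v)$ that completes it first, and give the variables their intended values. Then~\eqref{lp:assign} holds, and $C_w<C_v$ whenever $w\prec v$.

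In~\eqref{lp:delay} only the case $z_{u,v,k}=1$, $z_{w,v,k}=0$ matters. Here $i(v)$ completes $u$ by time $C_v$ using a remote copy of $w$, so $C_w\le C_v-\delta_k(w,u)$.

For~\eqref{lp:chain}, suppose that $z_{u,v,k}=1$ and $C_w>C_v-D$. Every job of the chain first completes after $C_v-D$. Hence, if $i(v)$ completes $u_j$ by time $C_v$, it must itself complete $u_{j-1}$ at least $p_k$ earlier. Going back from $u_\ell=u$ gives $C_w\le C_v-\ell p_k\le C_v-D$, a contradiction.

A machine of $\group k$ completes at most $2\mu_kD/p_k$ copies in any interval $(c-D,c]$. With $D=T$ this gives~\eqref{lp:load}. It also gives~\eqref{lp:size}: a positive term is at most $1$, and it requires that $x_{v,k}=1$ and that $i(v)$ completes $u$ in $(C_v-D,C_v]$.
\end{proof}

\subsection{Rounding the solution}\label{sec:round}
Fix a feasible solution. Let $\kappa(v)$ be a group $k$ that maximizes $x_{v,k}$, so that $x_{v,\kappa(v)}\ge1/K$. Put $\alpha=2K(L+1)$ and $t(v)=\alpha C_v$. Let $Z(v)$ be the smallest set that contains $v$ and obeys the rule
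\begin{equation}\label{eq:closure}
u\in Z(v),\quad w\prec u,\quad t(v)-t(w)<\delta_{\kappa(v)}(w,u)\quad\Longrightarrow\quad w\in Z(v).
\end{equation}
Define $Z_D(v)=\{u\in Z(v):t(v)-t(u)<D\}$ and $Y_k=\bigcup_{v:\,\kappa(v)=k}Z(v)$.

\begin{lemma}\label{lem:round}
Let $\kappa(v)=k$ and let $D\ge p_k$ be a scale. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $t(v)-t(w)\ge p_k$ for all $w\prec v$;
\item $Z_D(v)$ has at most $4\mu_kD/p_k$ jobs and contains no long $(k,D)$-chain;
\item $|Y_k|\le4K\mu_k(T/p_k)\,|\group k|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any pair $w\prec v$ is a long $(k,p_k)$-chain, so~\eqref{lp:chain} gives $C_v-C_w\ge p_k/K$. This implies (a).

For $w\in Z(v)$, take a shortest derivation $v=u_0\succ u_1\succ\dots\succ u_\ell=w$ by rule~\eqref{eq:closure}. If $a_{u_j}\le a_{u_{j-1}}$ with $0<j<\ell$, then $\delta_k(u_{j+1},u_{j-1})\ge\delta_k(u_{j+1},u_j)$, and $u_j$ could be skipped. So $a_{u_0}<\dots<a_{u_{\ell-1}}$ are distinct scales, and $\ell\le L$. By~\eqref{lp:delay}, each step lowers $z_{\cdot,v,k}$ by less than $1/\alpha$. Since $(L+1)/\alpha\le x_{v,k}/2$, we get
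\begin{equation}\label{eq:mass}
z_{w,v,k}\ \ge\ x_{v,k}-L/\alpha\ \ge\ x_{v,k}/2+1/\alpha\qquad\text{for all } w\in Z(v).
\end{equation}
Thus each job of $Z_D(v)$ contributes at least $x_{v,k}/2$ to~\eqref{lp:size}, which bounds $|Z_D(v)|$. A long $(k,D)$-chain in $Z_D(v)$ starting at $w$ would give $C_v-C_w\ge D/\alpha$ by~\eqref{lp:chain} and~\eqref{eq:mass}, contrary to $w\in Z_D(v)$. This proves (b). By~\eqref{eq:mass}, each job of $Y_k$ contributes at least $1/(2K)$ to~\eqref{lp:load}, which proves (c).
\end{proof}

\subsection{Stretching time}\label{sec:stretch}
A set of jobs is \emph{connected} if the graph joining its comparable pairs is connected. A function $f$ on jobs is \emph{monotone} if $u\prec v$ implies $f(u)\le f(v)$. The \emph{$D$-windows} of $f$ are the nonempty sets $\{v:jD\le f(v)<(j+1)D\}$ for integers $j$. We use the following fact about partial orders, proved in Section~\ref{sec:rank}.

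\begin{lemma}\label{lem:rank}
There is an integer $R=O(\log^2n)$ such that, for any sets of jobs $A\subseteq W$, we can compute in polynomial time a monotone rank $r:W\to\{0,\dots,R\}$ with this property. If $Q\subseteq W$ is connected, meets $A$, and has constant rank, then some $u^*\in A$ satisfies $u\preceq u^*$ for all $u\in Q$.
\end{lemma}

For each group $k$ and scale $D$, the jobs \emph{needed} on $\group k$ at scale $D$ are
\[
N_{k,D}=\{u:\ u\in Z(v)\text{ for some $v$ with $\kappa(v)=k$ in the same $D$-window of $t$ as $u$}\}.
\]
These sets grow with $D$, lie in $Y_k$, and contain every $v$ with $\kappa(v)=k$. In each $D$-window $W$ of $t$, apply Lemma~\ref{lem:rank} twice for every $k$, with $A$ equal to
\[
A_k=W\cap N_{k,D}\qquad\text{and}\qquad A'_k=\{u\in A_k:a_u\ge D\}.
\]
This gives every job $2K$ ranks at scale $D$. Define
\[
\phi_D(v)=(2KR+1)\lfloor t(v)/D\rfloor+(\text{the sum of these ranks of }v),
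\qquad
\tau(v)=\sum_{\text{scales }D}D\,\phi_D(v).
\]
By Lemma~\ref{lem:round}(a), $t$ is monotone. So $u\prec v$ implies $\phi_D(u)\le\phi_D(v)$, with equality only if $u$ and $v$ have the same $D$-window of $t$ and the same $2K$ ranks. In particular, the stretched time $\tau$ is monotone.

For a set $Q$ of jobs, the members that $\group k$ may still lack after a wait of length $D$ are
\[
B_{k,D}(Q)=\{w\in Q:\ w\prec u\text{ and }\delta_k(w,u)\ge D\text{ for some }u\in Q\cap N_{k,D}\}.
\]

\begin{lemma}\label{lem:one}
Let $Q$ be a connected set of at least two jobs in a $D$-window of $\tau$, and suppose that $Q$ meets $N_{k,D}$. Then $p_k<D$, and $B_{k,D}(Q)\subseteq Z_D(v)\cap N_{k,D}$ for a single job $v$ with $\kappa(v)=k$.
\end{lemma}
\begin{proof}
For $w\prec u$ in $Q$ we have $0\le D(\phi_D(u)-\phi_D(w))\le\tau(u)-\tau(w)<D$, so $\phi_D(u)=\phi_D(w)$. As $Q$ is connected, it lies in one $D$-window $W$ of $t$, and all $2K$ ranks are constant on it. Lemma~\ref{lem:rank} gives an upper bound $u^*\in A_k$ of $Q$, which we take from $A'_k$ if $Q$ meets $A'_k$. Choose $v\in W$ with $\kappa(v)=k$ and $u^*\in Z(v)$. Some $w\in Q$ strictly precedes $v$, so $p_k\le t(v)-t(w)<D$.

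Let $w\in B_{k,D}(Q)$, with $u$ as in the definition. If $a_u\ge D$, then $Q$ meets $A'_k$, and so $a_{u^*}\ge D$. Otherwise $\max\{\rho_k,b_w\}\ge D$. In both cases $w\prec u^*$ and $\delta_k(w,u^*)\ge D>t(v)-t(w)$. Rule~\eqref{eq:closure} puts $w$ in $Z_D(v)$. Since $w,v\in W$, also $w\in N_{k,D}$.
\end{proof}

\subsection{Computing the schedule}\label{sec:schedule}
Identify the machines of $\group k$ with the unit intervals $[j,j+1)$ that make up $[0,|\group k|)$, and divide their time into \emph{slots} of length $p_k$. For a set $X$ of jobs and a nonempty half-open interval $J$, the operation $\Reserve(X,k,J)$ waits for a slot boundary and then lasts for
\[
\left\lceil\frac{3|X|}{\mu_k\min\{1,|J|\}}\right\rceil
\]
slots. It promises that \emph{every} machine of $\group k$ that meets $J$ runs \emph{all} of $X$ during these slots, in some order. Several reservations may share a machine. The slots of individual copies are chosen at the end.

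The schedule calls $\Run(U,T,I)$ on the $T$-windows $U$ of $\tau$ in order, with $I_k=[0,|\group k|)$ for all $k$, and waits for time $T$ after each call.

\begin{algorithm}[ht]
\caption{$\Run(U,D,I)$}\label{alg:run}
\KwData{a subset $U$ of a $D$-window of $\tau$, and an interval $I_k$ for each group}
for each $k$, divide $I_k$ among the connected components $Q$ of $U$ into half-open intervals $I^Q_k$, with lengths proportional to $|Q\cap Y_k|$ (empty if $Q\cap Y_k=\varnothing$)\;
\ForAll{components $Q$, in parallel,}{
  \eIf{$Q$ is a single job $v$}{
    $\Reserve(\{v\},\kappa(v),I^Q_{\kappa(v)})$\label{line:single}\;
  }{
    let $Q^-$ and $Q^+$ be the parts of $Q$ in the first and second half of the window\;
    $\Run(Q^-,D/2,I^Q)$\;
    wait for time $D$\label{line:wait}\;
    \ForAll{groups $k$, in parallel,}{
      $\Reserve(X,k,I^Q_k)$ for each layer $X$ of $B_{k,D}(Q)\cap Q^-$, in order\label{line:rerun}\;
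    }
    $\Run(Q^+,D/2,I^Q)$\;
  }
}
\end{algorithm}

In line~\ref{line:rerun}, a job is in the $j$th \emph{layer} of the set if the longest $(k,D)$-chain in the set that ends at this job has $j$ jobs. By Lemma~\ref{lem:one}, all components at scale $1$ are single jobs. So the recursion stops, and every job reaches line~\ref{line:single}. By the same lemma, a job that $Q$ reserves on $\group k$ at scale $D$ lies in $Q\cap N_{k,D}\subseteq Q\cap Y_k$. In particular, the interval used is nonempty.

\begin{lemma}\label{lem:honor}
Slots can be assigned to all promised copies so that each machine of $\group k$ runs at most $\mu_k$ copies per slot.
\end{lemma}
\begin{proof}
Fix a machine of $\group k$, and spread each of its promised copies evenly over the slots of its reservation. A reservation with interval $J$ puts load at most $\mu_k\min\{1,|J|\}/3$ on a slot. Reservations that share a slot descend from different components of some call, so their intervals are disjoint. Among disjoint intervals that meet a unit interval, at most two are not contained in it, and the rest have total length at most $1$. So each slot has load at most $\mu_k$. This is a fractional flow from copies to slots with integer capacities, and an integral maximum flow gives the assignment.
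\end{proof}

\begin{lemma}\label{lem:valid}
The resulting normalized schedule is valid.
\end{lemma}
\begin{proof}
Consider a copy of $u$ on $i\in\group k$, reserved by a component $Q_0$ at scale $D_0$, and let $w\prec u$. If $w$ lies in an earlier $T$-window of $\tau$, the wait of length $T\ge\delta_k(w,u)$ suffices. Otherwise, let $Q$, at scale $D\ge D_0$, be the last component containing $w$ on the recursion path to $Q_0$. If $D>D_0$, the comparable jobs $w$ and $u$ are separated at the next step, so $w\in Q^-$ and $u\in Q^+$. If $D=D_0$, the copy comes from line~\ref{line:rerun}, so $u\in Q^-$, and hence $w\in Q^-$.

In both cases a copy of $w$ completes before the wait of $Q$ in line~\ref{line:wait}, and our copy of $u$ starts after it. This suffices if $\delta_k(w,u)<D$. If not, then $w\in B_{k,D}(Q)$, because $u\in N_{k,D_0}\subseteq N_{k,D}$. Machine $i$ meets $I^{Q_0}_k\subseteq I^Q_k$, so it runs $w$ in line~\ref{line:rerun} for $Q$. That happens before the call on $Q^+$ if $D>D_0$, and in an earlier layer than $u$ if $D=D_0$.
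\end{proof}

Define the \emph{load} $\Lambda(U,I)=\sum_k p_k|U\cap Y_k|/(\mu_k|I_k|)$, omitting terms with $U\cap Y_k=\varnothing$.

\begin{lemma}\label{lem:length}
The call $\Run(U,D,I)$ lasts for time at most $(1+\log D)(15D+3\Lambda(U,I))$.
\end{lemma}
\begin{proof}
We use induction on $D$. Fix a component $Q$ and let $\Lambda=\Lambda(Q,I^Q)$. Proportional division gives $\Lambda\le\Lambda(U,I)$. The operation $\Reserve(X,k,J)$ lasts for at most
\begin{equation}\label{eq:reserve}
2p_k+\frac{3p_k|X|}{\mu_k}+\frac{3p_k|X|}{\mu_k|J|}.
\end{equation}
If $Q=\{v\}$, then $p_{\kappa(v)}\le D$. This is clear for $D=T$, and otherwise Lemma~\ref{lem:one}, applied to the parent component, shows that the power of two $p_{\kappa(v)}$ is less than $2D$. So $Q$ takes time at most $5D+3\Lambda$.

Now let $|Q|\ge2$. By Lemmas~\ref{lem:one} and~\ref{lem:round}(b), the set in line~\ref{line:rerun} has at most $D/p_k$ layers and at most $4\mu_kD/p_k$ jobs, all in $Q\cap Y_k$. Summing~\eqref{eq:reserve} over its layers gives at most $2D+12D+3\Lambda$. With the wait, this is $15D+3\Lambda$. The loads of the two recursive calls add up to $\Lambda$, so together these calls last for at most $(\log D)(15D+3\Lambda)$.
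\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0\le t(v)\le\alpha T$, we have $0\le\tau(v)\le L(2KR+1)(\alpha+1)T$. So $\tau$ has $O(K^2\log^4n)$ windows of length $T$. By Lemma~\ref{lem:round}(c), their loads add up to at most $4K^2T$. Lemmas~\ref{lem:honor}--\ref{lem:length} give a valid normalized schedule of makespan at most
\[
O(K^2\log^4n)\cdot16LT+12LK^2T=O(K^2\log^5n)\,T.
\]
Lemma~\ref{lem:normal} converts it to a schedule of makespan $O(K^2\log^5n)(\opt+\dmax)$, and the two bounds on $K$ give the two factors. The recursion has at most $nL$ components, the interval endpoints are rationals of polynomial length, and the flows involve polynomially many copies and slots. So the algorithm runs in polynomial time.
\end{proof}

\section{Ranking a Partial Order}\label{sec:rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
For $u\in W$ let $S(u)=\{v\in A:u\preceq v\}$. Let $\mathcal F_j$ be the family of those sets $S(u)$ with $2^j\le|S(u)|<2^{j+1}$, and put $h=\lceil\log(32n^3)\rceil$. For each nonempty $\mathcal F_j$ we first find $H_j\subseteq A$ with
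\begin{equation}\label{eq:hit}
1\le|S\cap H_j|\le h\qquad\text{for all }S\in\mathcal F_j.
\end{equation}
Let $\eta=2^j/|A|\in[1/n,1]$. Start with $H=\varnothing$ and $\lambda=1$, so that
\[
\Phi=\sum_{S\in\mathcal F_j}\Bigl(\lambda\cdot\mathbf 1[S\cap H=\varnothing]+\lambda^{-2}\,2^{|S\cap H|}\Bigr)\le2n.
\]
A step inserts an element of $A$ into $H$, possibly one already there, and multiplies $\lambda$ by $1+\eta$. A uniformly random element lies in $S$ with probability between $\eta$ and $2\eta$. In expectation it therefore multiplies the first term by at most $(1+\eta)(1-\eta)\le1$, and the second by at most $(1+2\eta)/(1+\eta)^2\le1$. So choosing the element that minimizes $\Phi$ keeps $\Phi\le2n$. After $O(n\log n)$ steps we reach $2n<\lambda\le4n$. Then $H$ meets every $S$, and $2^{|S\cap H|}\le2n\lambda^2\le32n^3$. Take $H_j=H$.

Put $f(u)=0$ if $S(u)=\varnothing$, and $f(u)=jh+|S(u)\cap H_j|$ if $S(u)\in\mathcal F_j$. By~\eqref{eq:hit}, the latter value lies in $(jh,(j+1)h]$. If $u\prec v$, then $S(u)\supseteq S(v)$, so $f(u)\ge f(v)$. If also $f(u)=f(v)>0$, then both sets lie in the same $\mathcal F_j$, and $S(u)\cap H_j=S(v)\cap H_j$.

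Let $R=h(\lfloor\log n\rfloor+1)$ and $r=R-f$, which is monotone. If $Q$ meets $A$ and has constant rank, then $f$ is a positive constant on $Q$. If $Q$ is also connected, then $S(u)\cap H_j$ is the same nonempty set for all $u\in Q$. Any element of this set serves as $u^*$.
\end{proof}

\end{document}
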